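\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Nonlinearity of every order]{Nonlinearity of every order\\for random Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $r$-th order nonlinearity of a Boolean function in $n$ variables is its distance to the Reed-Muller code of order $r$. We show that, for a random function, the gap between this distance and $2^{n-1}$ is almost surely asymptotic to the value given by the sphere-covering bound, uniformly for $1\le r\le n$. Schmidt proved this for fixed $r$. We also show that, for fixed $s\ge3$, the nonlinearity of order $n-s-1$ is almost surely asymptotic to $n^{s-1}/s!$. This determines the covering radius of the corresponding code up to a factor $2+o(1)$.
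\end{abstract}

\maketitle

\section{Introduction and Results}

Write $\B_n$ for the set of \emph{Boolean functions} $f:\F_2^n\to\F_2$, and $\wt(f)$ for the number of points at which $f$ is nonzero. The functions of algebraic degree at most $r$ form the \emph{Reed-Muller code} $\RM(r,n)$ (see~\cite{MS}), whose dimension is
\[
k(r,n)=\tbinom n0+\tbinom n1+\cdots+\tbinom nr.
\]
The \emph{$r$-th order nonlinearity} of $f\in\B_n$ is
\[
N_r(f)=\min_{g\in\RM(r,n)}\wt(f+g),
\]
and its maximum over $\B_n$ is the \emph{covering radius} of $\RM(r,n)$.

Throughout, $f_n$ is uniformly distributed on $\B_n$. The functions $f_1,f_2,\dots$ are defined on one probability space and may depend on each other in any way. Schmidt~\cite{Sch} proved that, for each fixed $r\ge1$,
\begin{equation}
\frac{2^{n-1}-N_r(f_n)}{\sqrt{2^{n-1}\binom nr\log2}}\to1\quad\text{almost surely}. \label{eqn:schmidt}
\end{equation}
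We remove the restriction on $r$. Let $h$ be the binary entropy function, and define $\rho(r,n)\in[0,2^{n-1}]$ by
\[
h\big(\rho(r,n)/2^n\big)=1-k(r,n)/2^n.
\]
A form of the sphere-covering bound states that $\E[N_r(f_n)]\ge\rho(r,n)$. It holds for every code of the same length and size as $\RM(r,n)$.

\begin{theorem}
\label{thm:main}
As $n\to\infty$,
\[
\max_{1\le r\le n}\bigg\lvert\frac{2^{n-1}-N_r(f_n)}{2^{n-1}-\rho(r,n)}-1\bigg\rvert\to0\quad\text{almost surely}.
\]
The same limit holds with $\E[N_r(f_n)]$ in place of $N_r(f_n)$.
\end{theorem}

If $(n/2-r)/\sqrt n\to\infty$, or equivalently $k(r,n)=o(2^n)$, then expanding $h$ at $1/2$ gives
\begin{equation}
2^{n-1}-\rho(r,n)\sim\sqrt{2^{n-1}k(r,n)\log2}. \label{eqn:rho}
\end{equation}
In particular, if $r/n\to\gamma<1/2$, then the quotient in~\eqref{eqn:schmidt} tends almost surely to $\sqrt{(1-\gamma)/(1-2\gamma)}$.

When $r$ is close to $n$, the nonlinearity is small, and it is more informative to ask for the asymptotics of $N_r(f_n)$ itself. Our second result is the counterpart of~\eqref{eqn:schmidt} at this end of the range.

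\begin{theorem}
\label{thm:high}
Let $s\ge3$ be fixed. Then, as $n\to\infty$,
\[
\frac{N_{n-s-1}(f_n)}{n^{s-1}/s!}\to1\quad\text{almost surely}.
\]
Moreover, the covering radius of $\RM(n-s-1,n)$ is at most $(2+o(1))\,n^{s-1}/s!$.
\end{theorem}

The value $n^{s-1}/s!$ is again asymptotic to the sphere-covering bound. The limit is false for $s=2$. Indeed, the matrix $\sum_xf_n(x)xx^T$ depends only on the coset of $f_n$ modulo $\RM(n-3,n)$, so that its rank is at most $N_{n-3}(f_n)$. It is a uniform symmetric matrix, and so typically has rank $n-O(1)$.

Before~\cite{Sch}, the limit~\eqref{eqn:schmidt} was obtained for $r=1$ by Rodier~\cite{Rod}, with refinements by Litsyn and Shpunt~\cite{LS}, and in a weaker mode of convergence for $r=2$ by Dib~\cite{Dib}. For growing $r$, the closest results concern decoding. Reed-Muller codes achieve capacity on the binary symmetric channel for $r=o(n)$ by Abbe, Shpilka, and Wigderson~\cite{ASW}, for $r\le n/70$ by Sberlo and Shpilka~\cite{SS}, and for $r=n/2+O(\sqrt n)$ by Reeves and Pfister~\cite{RP} and Abbe and Sandon~\cite{AS1}. A transportation inequality converts such results into estimates for $N_r(f_n)$, so the main novelty of Theorem~\ref{thm:main} lies in the orders between these ranges. The covering radius bound in Theorem~\ref{thm:high} improves the bound $(1+o(1))\,n^{s-1}/(s-1)!$ of Cohen and Litsyn~\cite{CL} by a factor $s/2$.

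Our proofs give $\E[N_r(f_n)]\sim\rho(r,n)$ for $r\le n/2+o(n/\log n)$ and for fixed $n-r\ge4$. For the orders in between, Theorem~\ref{thm:main} holds, but we do not prove this finer statement.

In Section~\ref{sec:low}, we treat the case $k(r,n)=o(2^n)$. In place of weight distribution estimates, we use a zero-one law that comes from affine invariance and convexity. Section~\ref{sec:mid} deals with orders near $n/2$, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof1}. In Section~\ref{sec:GL}, we describe distributions of large entropy that are invariant under the general linear group, from which Theorem~\ref{thm:high} is deduced in Section~\ref{sec:proof2}.

We write $N=2^n$ and $k=k(r,n)$. Entropy $H$ and mutual information $I$ are measured in bits, and $\TV$ denotes total variation distance.

\section{Reed-Muller codes of low rate}
\label{sec:low}

In this section, we assume that $r\ge1$ and $k=o(N)$. Let $C\subset\{-1,1\}^N$ be the multiplicative group of the vectors $((-1)^{g(x)})_{x\in\F_2^n}$ with $g\in\RM(r,n)$. It is invariant under the affine group of $\F_2^n$. Put
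\[
\Phi(y)=\log\sum_{c\in C}\exp\ip{c,y}\quad\text{for $y\in\R^N$}.
\]
Let $c$ be uniform on $C$, let $G$ be an independent standard Gaussian vector in $\R^N$, and let $y=tc+\sqrt t\,G$, where $t>0$. Then $F=\nabla\Phi(y)$ and $\Gamma=\nabla^2\Phi(y)$ are the conditional mean and the conditional covariance matrix of $c$ given $y$. The quantity $q(t)=\E[F_x^2]$ does not depend on $x$. With $J(t)=I(c;y)\log2$, we have the standard identities
\begin{equation}
J'(t)=\tfrac12N(1-q(t))\quad\text{and}\quad Nq'(t)=\E[\tr\Gamma^2] \label{eqn:immse}
\end{equation}
(see~\cite{GSV} and~\cite{PP}, respectively). In particular, $q$ is nondecreasing.

Following the strategy of~\cite{RP} for constant rate, we bound $q(1-q)$ by viewing it as a variance. The bound in~\cite{RP} uses nested codes of nearly equal rate. Ours rests on the following moment estimate.

\begin{lemma}
\label{lem:moment}
Let $d\ge1$, and let $O$ be the orbit under the affine group of a tuple $(x_0,\dots,x_d)$ of points of $\F_2^n$ whose affine span has dimension $\ell-1$. Suppose that $0$ and $1$ belong to a minimal set $D$ of indices for which $(x_i)_{i\in D}$ is affinely dependent. Let $G^2,\dots,G^d$ be independent standard Gaussian vectors in $\R^N$, and define the matrix $A$ by
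\[
A_{x,x'}=\sum_{(x,x',z_2,\dots,z_d)\in O}G^2_{z_2}\cdots G^d_{z_d}.
\]
Then $\E[\tr(AA^T)^2]\le3^{d-1}N^{2\ell-1}$.
\end{lemma}
\begin{proof}
Expanding the trace gives a sum over four tuples in $O$, whose entries agree according to the pairing $12|34$ in position $0$ and according to $13|24$ in position $1$. By Wick's formula, the expectation is a sum over the $3^{d-1}$ choices of a pairing for each other position, and each summand counts the quadruples that agree according to all the pairings. Fix such a choice.

Let $L$ be the $\ell$-dimensional space of the vectors $(\phi(x_0),\dots,\phi(x_d))$, where $\phi:\F_2^n\to\F_2$ is affine. Each of the $n$ coordinates of a counted quadruple gives $(u^1,u^2,u^3,u^4)\in L^4$ that respects the pairings. It suffices to show that $L^4$ has at most $2^{2\ell-1}$ such elements.

We have $u^4=u^1+u^2+u^3$. With $\alpha=u^1+u^2$ and $\beta=u^1+u^3$, the pairing in position $i$ imposes a condition $\omega_i(\alpha_i,\beta_i)=0$, where $\omega_i$ is a nonzero linear form on $\F_2^2$ and $\omega_0\ne\omega_1$. Extend $D$ to a set $D'$ of $\ell+1$ indices such that the sum over $D$ is the only linear relation among the coordinate functionals on $L$ indexed by $D'$. Suppose that a nonempty set of the conditions indexed by $D'$ sums to zero on $L^2$. Then the indices of those that involve $\alpha$ form either $D$ or the empty set, and the same is true for $\beta$. This makes $\omega_i$ constant on $D$, a contradiction. Hence there are at most $2^{2\ell-(\ell+1)}$ choices for $(\alpha,\beta)$, and there are $2^\ell$ choices for $u^1$.
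\end{proof}

We now prove the zero-one law.

\begin{lemma}
\label{lem:zeroone}
Suppose that $t=t(n)$ satisfies $t\to0$, $Nt\to\infty$, and $tq'(t)=O(1)$. Then $q(t)(1-q(t))\to0$.
\end{lemma}
\begin{proof}
Conditioning on $y$ gives $\E[c_xF_x]=q$ and
\begin{equation}
\E\big[\ip{F,c-F}^2\big]=\E\ip{F,\Gamma F},\qquad
\E\abs{\Gamma(c-F)}\le\E\big[(\tr\Gamma^3)^{1/2}\big], \label{eqn:cond}
\end{equation}
where $\abs{\,\cdot\,}$ is the Euclidean norm. Since $\Phi$ is invariant under coordinatewise multiplication by elements of $C$, none of these expectations, nor those of $F_x^2$ and $\tr\Gamma^2$, changes if we condition on $c$ being the all-one vector $\one$. We do so for the rest of the proof. Then $y=t\one+\sqrt t\,G$ and $\Var F_x=q(1-q)$. The matrix $\Gamma$ is positive semidefinite and satisfies
\begin{equation}
\tr\Gamma\le N\quad\text{and}\quad\E[\tr\Gamma^2]=O(N/t). \label{eqn:traces}
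\end{equation}

We first show that $\bar F=\ip{\one,F}/N$ is concentrated. Write
\[
1-\bar F=X+\ip{F,\one-F}/N,\quad\text{where $X=\abs{\one-F}^2/N$}.
\]
Since $\ip{F,\Gamma F}\le N(\tr\Gamma^2)^{1/2}$, the second summand has second moment $O((Nt)^{-1/2})$ by~\eqref{eqn:cond} and~\eqref{eqn:traces}. The gradient of $X$ with respect to $G$ is $-2\sqrt t\,\Gamma(\one-F)/N$. The Gaussian inequality $\E\abs{X-\E X}\le\sqrt{\pi/2}\,\E\abs{\nabla X}$ (see~\cite{Pis}) therefore gives
\[
\E\abs{X-\E X}=O\Big(\frac{\sqrt t}N\big(\E[\tr\Gamma^2]\big)^{3/4}\Big)=O\big((Nt)^{-1/4}\big).
\]
As $\abs{\bar F}\le1$, we conclude that $\Var\bar F\to0$.

Next we expand $F_x$ in Hermite polynomials of $G$. Define the symmetric function
\[
a_d(x_0,\dots,x_d)=\E\big[(\partial_{x_0}\cdots\partial_{x_d}\Phi)(y)\big],
\]
and, for functions $a$ of $d+1$ points, put
\[
\norm{a}^2=\frac{t^d}{d!\,N}\sum_{x_0,\dots,x_d}a(x_0,\dots,x_d)^2.
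\]
By Gaussian integration by parts and transitivity, the component of degree $d$ of $F_x$ has second moment $\norm{a_d}^2$. Hence
\begin{equation}
\sum_{d\ge1}\norm{a_d}^2=q(1-q)\quad\text{and}\quad\sum_{d\ge1}d\,\norm{a_d}^2=\frac tN\E[\tr\Gamma^2]=O(1). \label{eqn:hermite}
\end{equation}
It is thus enough to show that $\norm{a_d}\to0$ for each fixed $d\ge1$.

The function $a_d$ is constant on the orbits of the affine group, whose number is bounded in terms of $d$. Let $O$ be an orbit of affinely dependent tuples, on which $a_d$ has value $a$. By symmetry, we may reorder the positions so that Lemma~\ref{lem:moment} applies. Note that $\abs O\sim N^\ell$. Write $G=(G^1+\cdots+G^d)/\sqrt d$ with independent standard Gaussian vectors $G^i$. Integration by parts gives
\[
\E[\tr\Gamma A]=(t/d)^{(d-1)/2}\,\abs O\,a.
\]
On the other hand, by H\"older's inequality for Schatten norms, \eqref{eqn:traces}, and Lemma~\ref{lem:moment},
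\begin{align*}
\abs{\E[\tr\Gamma A]}&\le\big(\E[\tr\Gamma^{4/3}]\big)^{3/4}\big(\E[\tr(AA^T)^2]\big)^{1/4}\\
&\le\big(\E[\tr\Gamma]\big)^{1/2}\big(\E[\tr\Gamma^2]\big)^{1/4}\big(\E[\tr(AA^T)^2]\big)^{1/4}\\
&=O\big(t^{-1/4}N^{(\ell+1)/2}\big).
\end{align*}
Therefore $t^dN^{\ell-1}a^2=O(\sqrt t)$, and so this orbit contributes $o(1)$ to $\norm{a_d}^2$.

It follows that $\norm{a_d-a^*}\to0$, where $a^*$ agrees with $a_d$ on affinely independent tuples and vanishes elsewhere. Let $P$ be the contraction that averages over $x_0$. The component of degree $d$ of $\bar F$ has second moment $\norm{Pa_d}^2$, so that $\norm{Pa_d}\to0$ and hence $\norm{Pa^*}\to0$. Since the independent tuples form a single orbit, we have $\norm{Pa^*}^2=(1-2^{d-1}/N)\norm{a^*}^2$. Thus $\norm{a_d}\to0$.
\end{proof}

\begin{lemma}
\label{lem:low}
If $r\ge1$ and $k=o(N)$, then
\[
N-2\E[N_r(f_n)]\ge(1-o(1))\sqrt{2Nk\log2}.
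\]
\end{lemma}
\begin{proof}
Fix $\e\in(0,1/2)$ and put $t^*=(2k\log2)/N$. By the mean value theorem, some $t$ between $(1-2\e)t^*$ and $(1-\e)t^*$ satisfies $tq'(t)\le1/\e$. From~\eqref{eqn:immse} we have $J(t)\le Nt/2$, so that $H(c\mid y)\ge\e k$. Since $c$ is determined by $k$ of its coordinates, Jensen's inequality gives
\[
H(c\mid y)\le k\E\big[h\big(\tfrac12(1+c_xF_x)\big)\big]\le k\,h\big(\tfrac12(1+q(t))\big).
\]
Hence $q(t)$ is bounded away from $1$, and Lemma~\ref{lem:zeroone} shows that $q(t)\to0$.

By~\eqref{eqn:immse}, the relative entropy (in nats) of $\sqrt t\,c+G$ with respect to $G$ is
\[
D=Nt/2-J(t)\le Ntq(t)/2.
\]
By Talagrand's inequality~\cite{Tal}, these two vectors can be coupled with expected distance at most $\sqrt{2D}$. The function $M(z)=\max_{c'\in C}\ip{c',z}$ is $\sqrt N$-Lipschitz and $\E[M(\sqrt t\,c+G)]\ge N\sqrt t$. Therefore
\[
\E[M(G)]\ge N\sqrt t\,\big(1-\sqrt{q(t)}\big)\ge(1-o(1))\sqrt{(1-2\e)2Nk\log2}.
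\]

Finally, we replace $G$ by $X=((-1)^{f_n(x)})_x$ using Lindeberg's method, as in~\cite{Cha}. For $\beta>0$, the function $\Phi(\beta z)/\beta$ differs from $M(z)$ by at most $k/\beta$, and its third derivative in each coordinate is $O(\beta^2)$. Exchanging one coordinate at a time gives
\[
\E[M(X)]-\E[M(G)]=O(k/\beta+N\beta^2),
\]
which is $o(\sqrt{Nk})$ for $\beta=(k/N)^{1/3}$. Since $M(X)=N-2N_r(f_n)$ and $\e$ is arbitrary, the lemma follows.
\end{proof}

\section{Reed-Muller codes of order near $n/2$}
\label{sec:mid}

In this section, we combine the majority vote over subspaces of Abbe and Sandon~\cite{AS2} with a tail bound of the kind given in~\cite{GLSS}. Let $K\ge1$, and let $u_1,\dots,u_L$ be functions of a family of independent random variables, each of which is an argument of at most $L/K$ of the functions. Finner's inequality~\cite{Fin} states that $\E[\prod_ie^{u_iK/L}]\le\prod_i\E[e^{u_i}]^{K/L}$. If $\abs{u_i}\le1$ and $\E[u_i]=\tau\ge0$ for all $i$, then applying it to the functions $-\tau u_i$, together with Hoeffding's lemma and Markov's inequality, gives
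\begin{equation}
\Pr[u_1+\cdots+u_L\le0]\le\exp(-K\tau^2/2). \label{eqn:finner}
\end{equation}

\begin{lemma}
\label{lem:mid}
If $r=n/2+o(n/\log n)$, then $\E[N_r(f_n)]\le(1+o(1))\rho(r,n)$.
\end{lemma}
\begin{proof}
Fix $\e>0$, and put $p=\rho(r,n)/N$ and $p'=(1+\e)p$. We show that $\E[N_r(f_n)]\le(1+o(1))p'N$. Since $N_r(f_n)\le N/2$, we may assume that $p'\le1/2$. Let $v_x$ be the coset modulo $\RM(r,n)$ of the indicator function of the point $x$. Let $Z(x)$, for $x\in\F_2^n$, be independent bits with mean $p'$, and put
\[
S_0=\sum_{x\ne0}Z(x)v_x\quad\text{and}\quad\tau=\TV(S_0,S_0+v_0).
\]

We claim that $\tau\le n^{-2}$ for all large $n$. Suppose not. Let $\phi(v)$ be the sign of $\Pr[S_0=v]-\Pr[S_0=v+v_0]$, so that $\phi(v+v_0)=-\phi(v)$ and $\E[\phi(S_0)]=\tau$. Put $j=\lceil6\log_2n\rceil$, and let $Z'\in\B_{n+j}$ have independent values with mean $p'$. Fix $x\in\F_2^{n+j}$. For each injective affine map $\lambda:\F_2^n\to\F_2^{n+j}$ with $\lambda(0)=x$, the coset of $Z'$ modulo $\RM(r,n+j)$ determines
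\[
\phi\big(Z'\circ\lambda+\RM(r,n)\big)=(-1)^{Z'(x)}u_\lambda.
\]
Here $u_\lambda$ has mean $\tau$ and depends only on the values of $Z'$ on the image of $\lambda$ outside $x$. Each point other than $x$ lies in a fraction at most $2^{-j}$ of these images. By~\eqref{eqn:finner}, a majority vote recovers $Z'(x)$ with error probability at most $e^{-n^2/2}$. A union bound over $x$ and Fano's inequality now give
\begin{equation}
2^{n+j}h(p')=H(Z')\le2^{n+j}-k(r,n+j)+2. \label{eqn:fano}
\end{equation}
Write $b_i=1-k(r,i)/2^i$ and $u=\abs{r-n/2}+\sqrt n$. For $n\le i\le n+j$ and $r\le l\le r+n/u$, we have $\binom i{l+1}/\binom il=1+O(u/n)$. Hence
\[
\frac{b_{i+1}}{b_i}=1+\frac{\binom ir}{2\sum_{l>r}\binom il}=1+O(u/n).
\]
Since $ju=o(n)$ and $b_n=h(p)\ge1/N$, we find from~\eqref{eqn:fano} that $h(p')\le(1+o(1))h(p)$. However, $h((1+\e)p)/h(p)$ is continuous and greater than $1$ for $0<p\le1/(2+2\e)$, and it tends to $1+\e$ as $p\to0$. This contradiction proves the claim.

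Let $S=S_0+Z(0)v_0$. By translation invariance, $\TV(S,S+v_x)\le\tau$ for every $x$. The same holds for every $S'$ obtained by adding an independent random coset to $S$. Regard $N_r$ as a function of cosets. The function $\psi(v)=N_r(v+v_x)-N_r(v)$ satisfies $\abs\psi\le1$ and $\psi(v+v_x)=-\psi(v)$, so that $\E[\psi(S')]\le\tau$. Now choose a basis of the space of cosets from among the $v_x$, and add each of its $N-k$ elements to $S$ independently with probability $1/2$. The result is a uniform coset, whence
\[
\E[N_r(f_n)]\le\E[N_r(S)]+(N-k)\tau\le p'N+h(p)N/n^2.
\]
Since $h(p)\ge1/N$, we have $h(p)\le p\log_2(e/p)=O(np)$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof1}

Let $g\in\RM(r,n)$ be closest to $f_n$. By subadditivity of entropy and concavity of $h$,
\[
N=H(f_n)\le H(g)+H(f_n+g)\le k+N\,h\big(\E[N_r(f_n)]/N\big),
\]
so that $\E[N_r(f_n)]\ge\rho(r,n)$.

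To prove the statement about expectations, it suffices to consider sequences of pairs $(r,n)$ along which $k/N$ converges. If the limit is $0$, we use Lemma~\ref{lem:low} and~\eqref{eqn:rho}. If it lies in $(0,1)$, then $r=n/2+O(\sqrt n)$ and $N/2-\rho(r,n)$ has order $N$, and we use Lemma~\ref{lem:mid}. If it is $1$, then $\rho(r,n)\le\E[N_r(f_n)]\le N-k=o(N)$.

From $h(p)\ge4p(1-p)$ we obtain $N/2-\rho(r,n)\ge\sqrt{Nk}/2$. Changing one value of $f_n$ changes $N_r(f_n)$ by at most $1$, so McDiarmid's inequality~\cite{McD} gives, for $\e>0$,
\[
\Pr\Big[\big\lvert N_r(f_n)-\E[N_r(f_n)]\big\rvert\ge\e\big(N/2-\rho(r,n)\big)\Big]\le2\exp(-\e^2k/2).
\]
Since $k>n$, these bounds are summable over all pairs with $1\le r\le n$. The almost sure statement follows from the Borel-Cantelli Lemma. \qed

\section{Distributions invariant under the general linear group}
\label{sec:GL}

For a finite vector space $W$ over $\F_2$, we regard elements of $W^j$ as matrices with $j$ columns, on which $\GL_j=\GL_j(\F_2)$ acts from the right. We write $U_W$ for the uniform distribution on $W$, and $\pi$ for the restriction of a matrix to its first $j$ columns. The first lemma is a form of the well known spectral gap of the Grassmann graph.

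\begin{lemma}
\label{lem:gap}
Let $M\in W^{j+t}$ and $g\in\GL_{j+t}$ be independent and uniform. For $u:W^j\to\R$, put $\bar u(M)=\E_g[u(\pi(Mg))]$. Then $\Var\bar u\le2^{-t}\Var u$. If $t=1$, then also
\[
\Var u\le\E\big[\big(u(\pi M)-u(\pi(Mg))\big)^2\big].
\]
\end{lemma}
\begin{proof}
The group permutes the characters of $W^{j+t}$. In each orbit of nontrivial characters, those that depend only on $\pi M$ form a fraction at most $(2^j-1)/(2^{j+t}-1)\le2^{-t}$. Averaging over $g$ replaces each Fourier coefficient of $u\circ\pi$ by the mean over its orbit, so the first claim follows from the Cauchy-Schwarz inequality. Averaging is an orthogonal projection, and so the right hand side of the second claim equals $2\Var u-2\Var\bar u$.
\end{proof}

The next lemma is a statement of de Finetti type. Its proof begins with two familiar devices: conditioning to remove correlations (compare~\cite{Mon}), and passing from a nearly invariant distribution to a subgroup.

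\begin{lemma}
\label{lem:definetti}
Fix $\eta\in(0,1)$. For each $n$, let $V$ be a finite vector space over $\F_2$, and let $(M_1,\dots,M_n)\in V^n$ have a $\GL_n$-invariant distribution with entropy at least $n\dim V-n$. Then there are an integer $j$ with $(1-\eta)n\le j\le n$ and a random subspace $W$ of $V$ with $\E[\codim W]=O(1/\eta)$ such that the distribution of $(M_1,\dots,M_j)$ is within total variation distance $o(1)$ of the mixture $\E[U_W^{\otimes j}]$.
\end{lemma}
\begin{proof}
The numbers $\delta_i=\dim V-H(M_{i+1}\mid M_1,\dots,M_i)$, for $0\le i<n$, are nonnegative and nondecreasing, and their sum is at most $n$. Thus $\delta_i\le2/\eta$ for $i\le(1-\eta/2)n$. Hence there is a $j$ with $(1-\eta)n\le j\le n-2$ such that $\delta_j\le2/\eta$ and
\[
I(M_{j+1};M_{j+2}\mid M_1,\dots,M_j)=\delta_{j+1}-\delta_j=O(1/n).
\]
Put $X=(M_1,\dots,M_j)$ and $X^+=(M_1,\dots,M_{j+1})$. Let $\nu$ and $\nu^+$ be the conditional distributions of $M_{j+2}$ given $X$ and given $X^+$, respectively. Then $\nu$ is also the conditional distribution of $M_{j+1}$ given $X$, and Pinsker's inequality gives $\E[\TV(\nu,\nu^+)]=o(1)$.

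For $a\in V$, let $T(a)$ be the total variation distance between $\nu$ and its translate by $a$, so that $T(a+b)\le T(a)+T(b)$. Put $\gamma=\sum_a\nu(a)T(a)$. Since $\nu^+$ is invariant under translation by $M_{j+1}$, we have $\E[\gamma]=o(1)$. If $\gamma>1/100$, put $W(X)=V$. Otherwise put
\[
W(X)=\{b\in V:T(b)\le1/2\}.
\]
In the latter case, the set $A=\{a:T(a)\le\sqrt\gamma\}$ satisfies $\nu(A)\ge1-\sqrt\gamma\ge9/10$. For $b\in W(X)$, we have $\nu(A+b)\ge2/5$, so that $A+b$ meets $A$ and $T(b)\le2\sqrt\gamma\le1/5$. Therefore $W(X)$ is a subspace. Comparing $\nu$ with the average of its translates by $W(X)$ gives $\TV(\nu,U_{W(X)})\le3\sqrt\gamma$. Consequently,
\begin{equation}
\E[\TV(\nu,U_{W(X)})]=o(1)\quad\text{and}\quad\E[\TV(\nu^+,U_{W(X)})]=o(1). \label{eqn:nu}
\end{equation}
In both cases, $X\in W(X)^j$, because $T(M_i)=0$ for $i\le j$. Moreover $\nu(W(X))\ge9/10$, so that $H(\nu)\le1+\dim V-\frac9{10}\codim W(X)$. This gives $\E[\codim W(X)]\le\frac{10}9(\delta_j+1)$.

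For $g\in\GL_{j+1}$, the matrix $X^+g$ has the same distribution as $X^+$ and gives rise to the same $\nu^+$. Uniform distributions on distinct subspaces have distance at least $1/2$. Hence~\eqref{eqn:nu} shows that $W(\pi(X^+g))=W(X)$ with probability $1-o(1)$, uniformly in $g$. It follows that the distributions of $(W(X),X^+)$ and $(W(X),X^+g)$ have distance $o(1)$.

For a subspace $W$ and $x\in W^j$, put
\[
\phi_W(x)=\abs W^j\Pr[X=x,\ W(X)=W].
\]
By~\eqref{eqn:nu}, the distribution of $(W(X),X^+)$ is within $o(1)$ of the one that gives mass $\phi_W(\pi M)/\abs W^{j+1}$ to each pair $(W,M)$ with $M\in W^{j+1}$. Therefore
\[
\sum_W\E\big\lvert\phi_W(\pi M)-\phi_W(\pi(Mg))\big\rvert=o(1),
\]
where $M\in W^{j+1}$ and $g$ are uniform. Since $(\sqrt a-\sqrt b)^2\le\abs{a-b}$, Lemma~\ref{lem:gap} gives $\sum_W\Var\sqrt{\phi_W}=o(1)$. Now $\E[\phi_W]=\Pr[W(X)=W]$, and two applications of the Cauchy-Schwarz inequality give
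\[
\sum_W\E\big\lvert\phi_W-\E[\phi_W]\big\rvert\le\sum_W\Big(8\E[\phi_W]\Var\sqrt{\phi_W}\Big)^{1/2}=o(1).
\]
This proves the lemma with the random subspace $W(X)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}
\label{sec:proof2}

Fix $s\ge3$. The \emph{syndrome} $\sigma(z_1,\dots,z_w)$ of points $z_1,\dots,z_w\in\F_2^j$ is the linear functional $g\mapsto g(z_1)+\cdots+g(z_w)$ on $\RM(s,j)$. It equals $\sigma(z_1)+\cdots+\sigma(z_w)$, and it determines the syndrome of the images of the points under any affine map. The dual code of $\RM(s,j)$ is $\RM(j-s-1,j)$. Hence $N_{j-s-1}(f_j)$ is distributed as the least number of points needed to produce a uniformly random syndrome.

There are $2^{k(s,n)}$ syndromes in dimension $n$, where $k(s,n)\sim n^s/s!$, and at most $(2^n+1)^w$ of them arise from $w$ or fewer points. With the Borel-Cantelli Lemma, this gives the lower bound in Theorem~\ref{thm:high}. For the upper bound, we show that the syndrome of slightly more than $n^{s-1}/s!$ random points is almost independent of each single point.

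A \emph{pattern} is a subspace $R$ of $\F_2^{\{0,\dots,w\}}$. It \emph{uses} the index $i$ if $a_i=1$ for some $a\in R$, and $\ell(R)$ denotes the number of indices $i\ge1$ that it uses. A tuple $(z_0,\dots,z_w)$ of points of $\F_2^j$ \emph{satisfies} $R$ if $\sum_ia_iz_i=0$ for all $a\in R$. Let $P_R$ be the uniform distribution on these tuples. Viewing the points as the rows of a matrix, we have $P_R=U_{R^\perp}^{\otimes j}$. Let $Q_R$ be the distribution of $(z_0,\sigma(z_1,\dots,z_w))$ under $P_R$, and put
\[
\Delta_{j,w}(R,R')=\TV(Q_R,Q_{R'}).
\]
Permuting the indices $1,\dots,w$ does not change $Q_R$. By adding or deleting unused indices, we can thus regard $R$ as a pattern for every $w\ge\ell(R)$, and then $\Delta_{j,w}(R,R')$ is nonincreasing in $w$. Let $\Sigma_b$ be the one-dimensional pattern expressing that $z_0=z_1+\cdots+z_b$. Our aim is to compare $\Sigma_1$ with the zero pattern.

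\begin{lemma}
\label{lem:threshold}
For all patterns $R$ and $R'$, we have
\[
\Delta_{j,w}(R,R')^2\,\big(1-\Delta_{j+t,w}(R,R')\big)\le2^{1-t}.
\]
\end{lemma}
\begin{proof}
Let $\tau=\Delta_{j,w}(R,R')>0$, and let $u$ be the indicator function of an event, determined by $z_0$ and the syndrome in dimension $j$, whose probabilities under $P_R$ and $P_{R'}$ differ by $\tau$. The function $\bar u$ of Lemma~\ref{lem:gap} is determined by $z_0$ and the syndrome in dimension $j+t$. Its means under $P_R$ and $P_{R'}$ differ by $\tau$, and both variances are at most $2^{-t}/4$. By Chebyshev's inequality, comparing $\bar u$ with the midpoint of the means is a test whose two error probabilities are each at most $2^{-t}/\tau^2$.
\end{proof}

Now fix $\e\in(0,1/2)$, let $n$ be large, and put
\[
w=\lceil(1+\e)n^{s-1}/s!\rceil,\qquad n'=\lfloor(1-\e)n\rfloor,\qquad\delta=\e/10.
\]
Implied constants may depend on $s$ and $\e$. We call a quantity \emph{negligible} if it is $O(2^{-cn})$ for some constant $c>0$.

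Let $z_1,\dots,z_w\in\F_2^n$ be independent and uniform, with syndrome $\sigma$. Given these points, draw $z_0$ from the conditional distribution of $z_1$ given $\sigma$. Let $\mu$ be the distribution of $(z_0,\dots,z_w)$. It is $\GL_n$-invariant, and $(z_0,\sigma)$ has distribution $Q_{\Sigma_1}$. Since $z_1,\dots,z_w$ are independent,
\begin{equation}
I(z_0;z_1,\dots,z_w)=I(z_1;\sigma)\le H(\sigma)/w\le(1-\e/2)n. \label{eqn:info}
\end{equation}
Thus Lemma~\ref{lem:definetti} applies to $\mu$ with $V=\F_2^{w+1}$ and $\eta=\e/8$. We obtain an integer $j$ with $(1-\e/8)n\le j\le n$ and a random pattern $\mathcal R$ such that the projection of $\mu$ to dimension $j$ is within $o(1)$ of the mixture $\E[P_{\mathcal R}]$. By Markov's inequality, there is a constant $d$ with $\Pr[\dim\mathcal R>d]\le\e/8$. Note that $n'\le(1-2\delta)j$.

Put $\kappa=(s-2)(\log_2n)/j$. If $x>0$ is fixed and $w'$ has order $n^{s-1}$, then
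\begin{equation}
\binom{w'}{\lfloor x/\kappa\rfloor}=2^{(x+o(1))j}. \label{eqn:binom}
\end{equation}
It is here that we need $s\ge3$. Call a pattern \emph{admissible} if it has dimension at most $d$ and each of its nonzero subspaces $T$ satisfies
\begin{align}
\kappa\,\ell(T)&\ge\dim T-1+\delta, \label{eqn:adm1}\\
\kappa\,\ell(T)&\ge(1-\delta)\dim T\quad\text{if $T$ does not use the index $0$}. \label{eqn:adm2}
\end{align}

\begin{lemma}
\label{lem:admissible}
There is an admissible pattern $R$ such that $\Delta_{n',w}(\Sigma_1,R)$ is negligible.
\end{lemma}
\begin{proof}
By~\eqref{eqn:binom}, the number of patterns $T$ with $\dim T\le d$ and $\kappa\,\ell(T)<x$ is at most
\[
\binom{w}{\lfloor x/\kappa\rfloor}2^{d(x/\kappa+1)}=2^{(x+o(1))j}.
\]
A uniform tuple in dimension $j$ satisfies $T$ with probability $2^{-j\dim T}$. Consider the nonzero patterns of dimension at most $d$. Let $B_1$ be the event that the projection of $(z_0,\dots,z_w)$ to dimension $j$ satisfies one of them that violates~\eqref{eqn:adm1}, and define $B_2$ likewise for~\eqref{eqn:adm2}. Under the uniform distribution, $B_1$ has probability at most $2^{-(1-\delta-o(1))j}$ and $B_2$ has probability $o(1)$. As $B_2$ does not involve $z_0$, we have $\mu(B_2)=o(1)$.

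Let $p$ be the density of $\mu$ with respect to the uniform distribution. By~\eqref{eqn:info}, the mean of $\max(\log_2p,0)$ under $\mu$ is at most $(1-\e/2)n+1$. Hence, with $\mu$-probability at least $\e/4$,
\[
p\le2^{(1-\e/4)n}\le2^{(1-\e/8)j}.
\]
Since $\delta<\e/8$, it follows that $\mu(B_1\cup B_2)\le1-\e/4+o(1)$. If $R$ has dimension at most $d$ and is not admissible, then $B_1\cup B_2$ is certain under $P_R$. Therefore $\mathcal R$ is admissible with probability at least $\e/8-o(1)$.

In dimension $j$, the distribution $Q_{\Sigma_1}$ is within $o(1)$ of $\E[Q_{\mathcal R}]$. Counting generator matrices up to permutations of the indices $1,\dots,w$, we see that there are at most $K=2^d(w+1)^{2^d}$ distinct distributions $Q_R$ with $R$ admissible. Suppose that $1-\Delta_{j,w}(\Sigma_1,R)\le1/(nK)$ for all of them. For each, choose an event that has probability at most $1/(nK)$ under $Q_{\Sigma_1}$ and at least $1-1/(nK)$ under $Q_R$. The union of these events has probability at most $1/n$ under $Q_{\Sigma_1}$ and at least $\e/8-o(1)$ under $\E[Q_{\mathcal R}]$, a contradiction. Hence $1-\Delta_{j,w}(\Sigma_1,R)\ge n^{-O(1)}$ for some admissible $R$. Now apply Lemma~\ref{lem:threshold} to the dimensions $n'$ and $j$.
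\end{proof}

From now on, all points lie in $\F_2^{n'}$, and we abbreviate $\Delta_{n',w'}$ to $\Delta_{w'}$. The next lemma shows that sufficiently long relations cannot be detected.

\begin{lemma}
\label{lem:hide}
Let $R$ be a pattern with $\dim R=O(1)$ and $\ell(R)=O(n)$ such that $\kappa\,\ell(T)\ge(1-\delta)\dim T$ for all subspaces $T$ of $R$. If $w'$ has order $n^{s-1}$, then $\Delta_{w'}(R,0)$ is negligible.
\end{lemma}
\begin{proof}
Let $R'$ be obtained from $R$ by a uniform permutation of $1,\dots,w'$. It suffices to show that the $\chi^2$-divergence of $\E[P_{R'}]$ from $P_0$ is negligible. This divergence equals
\[
\E\big[2^{n'\dim(R\cap R')}\big]-1\le\sum_{0\ne T\subseteq R}2^{n'\dim T}\Pr[T\subseteq R'],
\]
where $T$ ranges over subspaces. As $R$ has $O(1)$ subspaces, we have $\Pr[T\subseteq R']=O(1)/\binom{w'}{\ell(T)}$. Since $\ell(T)\le w'/2$, this is at most $2^{-((1-\delta)\dim T-o(1))j}$ by~\eqref{eqn:binom}. The lemma follows from $n'\le(1-2\delta)j$.
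\end{proof}

We shall use the following \emph{substitution rule}. Let $A$ and $B$ be patterns under which $z_0$ is uniform. Let $y$ be a uniform point, and let $\xi$ be any random variable, possibly dependent on $y$. Given $(y,\xi)$, draw $w'$ points from $P_A$ conditioned on $z_0=y$. If we use $P_B$ instead, then the joint distribution of $y$, $\xi$, and the syndrome of the $w'$ points changes by $\Delta_{w'}(A,B)$ in total variation. Since syndromes are additive, this allows us to exchange $A$ for $B$ inside a larger tuple, at a cost of at most $\Delta_{w'}(A,B)$.

\begin{lemma}
\label{lem:free}
Let $R$ be a pattern of dimension at most $d$, let $1\le b\le w'$, and let $w''\ge\ell(R)+w'$. Then $R$ has a subspace $R'$ such that $\ell(R')\le2^db$ and
\[
\Delta_{w''}(R,R')\le d\,\Delta_{w'}(\Sigma_b,0).
\]
\end{lemma}
\begin{proof}
If $\ell(R)>2^db$, then there are $b+1$ indices $i\ge1$ that define the same nonzero functional $a\mapsto a_i$ on $R$. Let $D$ consist of $b$ of them. The indicator vector of $D$ is not in $R$, so $y=\sum_{i\in D}z_i$ is uniform under $P_R$. Given $y$ and all points outside $D$, the points in $D$ are uniform subject to having sum $y$. Apply the substitution rule, from $\Sigma_b$ to $0$, to these points and $w'-b$ points with unused indices. They become independent and uniform, while the joint distribution of the remaining points is unchanged. This replaces $R$ by the proper subspace of its elements that vanish on $D$, at a cost of at most $\Delta_{w'}(\Sigma_b,0)$. The step can be repeated at most $d$ times.
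\end{proof}

Write $w_i=w+i\lceil\e w\rceil$. We now arrive at the required independence.

\begin{lemma}
\label{lem:indep}
The distance $\Delta_{w_3}(\Sigma_1,0)$ is negligible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hide}, $\Delta_{\lceil\e w\rceil}(\Sigma_n,0)$ is negligible. Apply Lemma~\ref{lem:free} with $b=n$ to the pattern in Lemma~\ref{lem:admissible}. Since subspaces of admissible patterns are admissible, we obtain an admissible $R$ such that
\begin{equation}
\ell(R)=O(n)\quad\text{and}\quad\text{$\Delta_{w_1}(\Sigma_1,R)$ is negligible}. \label{eqn:short}
\end{equation}
If $R$ does not use the index $0$, we are done by~\eqref{eqn:adm2} and Lemma~\ref{lem:hide}. So assume that it does. By~\eqref{eqn:adm1}, $R$ does not contain the relation $z_0=0$, and so $z_0$ is uniform under $P_R$.

Put $b=\lceil1/\delta\rceil$. Under $P_{\Sigma_b}$ with $w_2$ points, we have $z_0=y_1+\cdots+y_b$, where the points $y_i=z_i$ are independent and uniform. For $i=1,\dots,b$ in turn, apply the substitution rule, from $\Sigma_1$ to $R$ and with $y=y_i$, to $z_i$ and $w_1-1$ points that are still unconstrained. There are enough of these, because each step constrains only $O(n)$ points. At the end, we have $b$ disjoint blocks $Z^i$ of $\ell(R)$ points such that the pairs $(y_i,Z^i)$ are independent with distribution $P_R$, and still $z_0=y_1+\cdots+y_b$. The resulting tuple has distribution $P_{R^*}$, where
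\[
R^*=\big\{(a_0,a^1,\dots,a^b):(a_0,a^i)\in R\text{ for }i=1,\dots,b\big\}.
\]
By~\eqref{eqn:short}, $\Delta_{w_2}(\Sigma_b,R^*)$ is negligible.

We check that Lemma~\ref{lem:hide} applies to $R^*$. Let $T$ be a subspace of $R^*$, with projections $T_1,\dots,T_b\subseteq R$, so that $\ell(T)=\sum_i\ell(T_i)$. If $T$ does not use the index $0$, then~\eqref{eqn:adm2} gives
\[
\kappa\,\ell(T)\ge(1-\delta)\sum_i\dim T_i\ge(1-\delta)\dim T.
\]
Otherwise every $T_i$ uses the index $0$. Considering the elements with $a_0=0$, we find that $\dim T-1\le\sum_i(\dim T_i-1)$, and then~\eqref{eqn:adm1} gives
\[
\kappa\,\ell(T)\ge\dim T-1+b\delta\ge\dim T.
\]
Hence $\Delta_{w_2}(R^*,0)$ is negligible, and so is $\Delta_{w_2}(\Sigma_b,0)$.

Finally, apply Lemma~\ref{lem:free} to $R$ with this constant $b$, with $w'=w_2$, and with $w''=w_3$. We obtain a subspace $R'$ of $R$ with $\ell(R')=O(1)$ such that $\Delta_{w_3}(R,R')$ is negligible. Since $\kappa\to0$, condition~\eqref{eqn:adm1} forces $R'=0$. Together with~\eqref{eqn:short}, this proves the lemma.
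\end{proof}

To complete the proof of Theorem~\ref{thm:high}, let $S$ and $S'$ be the syndromes of $w_3-1$ and of $w_3$ independent uniform points, respectively. Then $\Delta=\Delta_{w_3}(\Sigma_1,0)$ is the average over $x\in\F_2^{n'}$ of $\TV(S+\sigma(x),S')$. By translation invariance, this distance does not depend on $x$, so that
\[
\TV\big(S+\sigma(x),S+\sigma(0)\big)\le2\Delta\quad\text{for all $x$}.
\]
Obtain $S^*$ from $S$ by adding $\sigma(0)$ with probability $1/2$. Then $\TV(S^*+\sigma(x),S^*)\le2\Delta$ for all $x$. Every syndrome is a sum of at most $k(s,n')$ syndromes of single points, and so $S^*$ is within distance $2k(s,n')\Delta$ of the uniform distribution. Since $S^*$ always arises from at most $w_3$ points, Lemma~\ref{lem:indep} shows that
\[
\Pr\big[N_{n'-s-1}(f_{n'})>w_3\big]
\]
is negligible. As $n$ varies, $n'$ takes all large integer values, and $w_3$ is asymptotic to
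\[
\frac{(1+\e)(1+3\e)}{(1-\e)^{s-1}}\cdot\frac{(n')^{s-1}}{s!}.
\]
Since $\e$ is arbitrary, the Borel-Cantelli Lemma gives the almost sure upper bound. Moreover, for large $n$, more than half of all syndromes arise from at most $w_3$ points. Every syndrome is therefore a sum of two of these, which gives the bound for the covering radius. \qed

\end{document}
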